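\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Projections of fractal percolations]{The exact Hausdorff measure of projections of fractal percolations}
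\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E\subset\R^d$ be a typical nonempty realization of \emph{fractal percolation} and let $s$ be its dimension. It is known that if $s\le k$, then every orthogonal projection of $E$ to a $k$-plane has dimension $s$. We find the exact Hausdorff measure of these projections.
\begin{itemize}
\item If $s<k$, then \textbf{all} of them have positive and finite measure in the gauge $r^s\log\log\frac1r$.
\item If $s=k$, then \textbf{all} of them have positive and finite measure in the gauge $r^k\log\frac1r\,\log\log\log\frac1r$.
\end{itemize}
In both cases the Hausdorff measure on the projection equals a deterministic constant times the projection of the natural measure, with no exceptional directions. For $s=k$ we compute the constant.
\end{abstract}

\maketitle

\section{Introduction}

Fractal percolation goes back to Mandelbrot's work on turbulence \cite{Man}. One cuts the unit cube of $\R^d$ into $M^d$ equal cubes, keeps each with probability $p$, and goes on in the same way inside every cube that was kept, all choices being independent. The points which are never removed form a compact set $E$; the precise definition is in Section \ref{s:not}. If $p>M^{-d}$, then $E$ is nonempty with positive probability, and on this event its Hausdorff dimension is almost surely
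\[
s=\frac{\log(pM^d)}{\log M},
\]
see \cite{KP,Fal86,MW}.

The projections of $E$ to the coordinate axes were studied by Falconer \cite{Fal89}, Dekking and Meester \cite{DM} and Falconer and Grimmett \cite{FG}. Rams and Simon \cite{RS14,RS15} showed that in the plane Marstrand's theorem holds for $E$ without exceptional directions: almost surely on $E\ne\emptyset$, the projection $E_\ell$ of $E$ to \textbf{every} line $\ell$ satisfies
\begin{equation}\label{e:RS}
\dim_{\rm H}E_\ell=\min\{1,s\},
\end{equation}
and it contains an interval if $s>1$. These results were extended to projections from $\R^d$ to $k$-planes by Simon and V\'ag\'o \cite{SV} and, for a much wider class of random sets, by Shmerkin and Suomala \cite{SS18}. For projections of the natural measure see Peres and Rams \cite{PR}, Barral and Feng \cite{BF} and \cite{SS18}.

So for $s>k$ all projections to $k$-planes have positive and finite $k$-dimensional measure. For $s\le k$ they have dimension $s$, but their $s$-dimensional measure is zero, because that of $E$ is \cite{MW}. The closest result beyond dimension that we know of concerns the critical planar case $s=k=1$. There Chang, Shmerkin and Suomala \cite{CSS}, continuing the work of Peres and Solomyak \cite{PS}, found the almost sure asymptotics of the length of the projection of the $n$-th approximation of $E$, averaged over the directions.

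\medskip

In this paper we determine the exact size of each projection in the whole remaining range $0<s\le k$. Put
\begin{equation}\label{e:gauge}
\varphi(r)=
\begin{cases}
r^s\log\log\frac1r, & \text{if } s<k,\\[3pt]
r^k\log\frac1r\,\log\log\log\frac1r, & \text{if } s=k.
\end{cases}
\end{equation}
We prove (Theorem \ref{t:main}) that almost surely on $E\neq\emptyset$, for \textbf{all} orthogonal projections $\pi$ to $k$-planes,
\begin{equation}\label{e:posfin}
0<\cH^\varphi(\pi E)<\infty .
\end{equation}
This implies \eqref{e:RS} for $s\le1$, and its analogues in higher dimensions. To our knowledge \eqref{e:posfin} is new even for one fixed projection.

The theorem gives an identity and not only two bounds. If $\mu$ is the natural measure on $E$, then for all $\pi$ and all Borel sets $A\subset E$ we have $\cH^\varphi(\pi A)=\Lambda(\pi)\mu(A)$, where $\Lambda(\pi)$ is deterministic. For $s=k$ we give a formula for $\Lambda(\pi)$. For $s<k$ we characterize it by a tail exponent, but we have no closed form.

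It is instructive to compare this with $E$ itself. In the plane, Graf, Mauldin and Williams \cite{GMW} proved that the exact gauge of $E$ is $r^s(\log\log\frac1r)^{1-s/2}$. By \eqref{e:posfin}, for $s\le 1$ every projection of $E$ is a null set for that gauge. Thus all projections preserve the dimension and none preserves the exact gauge. The two corrections in \eqref{e:gauge} are those which occur for the Brownian path in space \cite{CT} and in the plane \cite{Ray,Tay}.

\medskip

As in those papers, the proof consists of a law of the iterated logarithm for the upper density and a separate covering of the points where this law fails. We study the density for one projection in Sections \ref{s:sub} and \ref{s:crit}, using the size-biased measure that goes back to \cite{KP}. In Section \ref{s:all} we pass to all projections at once. The use of finite nets of projections together with large deviation bounds is taken from \cite{RS14,SS18}. The idea of conditioning on an early generation and applying concentration to the independent pieces is used in \cite{CSS} for the Favard length. Percolation on trees was applied to projections of random Cantor sets in \cite{PS}.

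\section{Notation}\label{s:not}

\subsection{The fractal percolation and its natural measure}

Fix integers $M\ge2$ and $1\le k<d$, and a probability $p\in(M^{-d},1)$. Let $K=[0,1]^d$ and let $\cN_n$ be the family of closed $M$-adic subcubes of $K$ of side $M^{-n}$, called cubes of level $n$. For $R\in\cN_n$ and $i\le n$ we write $R_i$ for the level-$i$ ancestor of $R$. Every cube of positive level has an independent coin, which succeeds with probability $p$. A cube $R\in\cN_n$ is \emph{retained} if the coins of $R_1,\dots,R_n$ all succeed. We denote by $\cE_n$ the family of retained level-$n$ cubes, by $E_n$ their union, and we put $E=\bigcap_nE_n$. The coins of level at most $n$ generate the $\sigma$-algebra $\cF_n$.

For $Q\in\cN_n$ let $\omega_Q$ be the configuration of the coins of the proper descendants of $Q$, carried over to $K$ by the homothety from $Q$ onto $K$. The configurations $\omega_Q$, $Q\in\cN_n$, are independent copies of the whole configuration $\omega$, and they are independent of $\cF_n$.

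The following facts are standard, see \cite{KP,MW,LP}. The martingale $W_n=M^{-ns}\#\cE_n$ converges to a limit $W$ with $\EE W=1$, and $W>0$ almost surely on $E\ne\emptyset$. The measures $p^{-n}\Leb|_{E_n}$ converge weakly to the \emph{natural measure} $\mu$, which is supported on $E$, and
\[
\EE[\mu\mid\cF_n]=p^{-n}\Leb|_{E_n}.
\]
In particular the faces of the cubes are almost surely $\mu$-null. So $\mu$-almost every $x$ lies in a unique level-$n$ cube $K_n(x)$, and this cube is retained. For $Q\in\cE_n$ the measure $\mu|_Q$ is $M^{-ns}$ times a homothetic copy of the natural measure of $\omega_Q$. Hence $\mu(Q)=M^{-ns}W_Q$, where $W_Q=W(\omega_Q)$.

\subsection{Projections and Hausdorff measures}

Let $\Pi$ be the set of linear maps $\pi:\R^d\to\R^k$ with $\pi\pi^{T}=\mathrm{Id}$. Up to an isometry of the target, these are the orthogonal projections to $k$-planes. In the operator norm, $\Pi$ has a $\delta$-dense subset of at most $(C/\delta)^{kd}$ elements for each $0<\delta\le1$. We put
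\[
\nu_\pi=\pi_*\mu,\qquad h_\pi(y)=\Leb_{d-k}\bigl(K\cap\pi^{-1}(y)\bigr).
\]
Thus $h_\pi$ is the density of $\pi_*(\Leb|_K)$. The index $\pi$ is dropped when $\pi$ is fixed.

We write $|U|$ for the diameter of $U$, $B(y,r)$ for the closed ball, and $v_k$ for the volume of the ball of diameter one in $\R^k$. The Hausdorff measure with gauge $\varphi$ is
\[
\cH^\varphi(A)=\lim_{\delta\to0}\inf\Bigl\{\sum_i\varphi(|U_i|):\ A\subset\bigcup_iU_i,\ |U_i|\le\delta\Bigr\},
\]
where $\varphi(0)=0$. Unless we say otherwise, $c$ and $C$ are positive constants that depend only on $d,k,M,p$ and may change from line to line.

\section{The Hausdorff measure of the projections}\label{s:main}

\textbf{Assumption for the rest of the paper:}
\[
M^{-d}<p\le M^{k-d},\qquad\text{that is,}\qquad 0<s\le k .
\]
Our main result is the following.

\begin{theorem}\label{t:main}
Let $\varphi$ be as in \eqref{e:gauge}. There is a deterministic function $\Lambda:\Pi\to[c,C]$ such that almost surely, for \textbf{all} $\pi\in\Pi$:
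\begin{enumerate}
\item[(a)] $\cH^\varphi(\pi A)=\Lambda(\pi)\,\mu(A)$ for every Borel set $A\subset E$. In particular $\cH^\varphi(\pi E)=\Lambda(\pi)W$, which is positive and finite if $E\neq\emptyset$.
\item[(b)] For $\mu$-almost every $x$ we have $E\cap\pi^{-1}(\pi x)=\{x\}$.
\end{enumerate}
If $s<k$, then $\Lambda(\pi)=1/\kappa(\pi)$, with $\kappa(\pi)$ defined in \eqref{e:kappasub}. If $s=k$, then
\begin{equation}\label{e:Lambda}
\Lambda(\pi)=\frac{2\log M}{v_k\,(1-p)\int h_\pi^2}.
\end{equation}
\end{theorem}

Consider in the plane a line $\ell$ of angle $\theta$, and let $\alpha\ge\beta$ be the numbers $|\cos\theta|$ and $|\sin\theta|$ in decreasing order. The graph of $h_\pi$ is a trapezoid of height $1/\alpha$ with parallel sides $\alpha+\beta$ and $\alpha-\beta$. So $\int h_\pi^2=(3\alpha-\beta)/(3\alpha^2)$, and we obtain:

\begin{corollary}
Let $d=2$, $k=1$ and $p=1/M$. Almost surely, for \textbf{all} lines $\ell$,
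\[
\cH^\varphi(E_\ell)=\frac{6M\log M}{M-1}\cdot\frac{\alpha^2}{3\alpha-\beta}\cdot W .
\]
\end{corollary}

\begin{remark}
In the plane, $(1-p)\int h_\pi^2$ is the variance $V(\theta)$ which governs the Favard length asymptotics in \cite{CSS}.
\end{remark}

\subsection{The slices}

For $\pi\in\Pi$ and $y\in\R^k$ let
\[
\cN_n(\pi,y)=\{R\in\cN_n:\ \pi R\cap B(y,5dM^{-n})\ne\emptyset\},\qquad
Z_n(\pi,y)=\#\bigl(\cN_n(\pi,y)\cap\cE_n\bigr).
\]
The members of $\cN_n(\pi,y)$ inside a cube $Q\in\cN_i$ lie in $Q\cap\pi^{-1}B(y,6dM^{-n})$, a set of volume at most $CM^{-nk}M^{-i(d-k)}$. Therefore
\begin{equation}\label{e:count}
\#\{R\in\cN_n(\pi,y):R\subset Q\}\le CM^{(n-i)(d-k)}\qquad(Q\in\cN_i,\ 0\le i\le n).
\end{equation}
Set $\rho=pM^{d-k}=M^{s-k}\le1$. Let $\xi_n=1$ if $s<k$, and $\xi_n=n+1$ if $s=k$.

\begin{lemma}\label{l:exp}
For all $n\geq0$, $\pi$ and $y$,
\begin{align}
\EE e^{\lambda W_n}\le e^{2\lambda},\quad \EE e^{\lambda W}&\le e^{2\lambda} &&\text{for }0\le\lambda\le c,\label{e:W}\\
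\EE e^{\lambda Z_n(\pi,y)}&\le \exp(C\lambda\rho^n) &&\text{for }0\le\lambda\le c/\xi_n.\label{e:Z}
\end{align}
\end{lemma}

\begin{proof}
Let $\cA\subset\cN_n$. For $Q\in\cN_i$ put $m(Q)=p^{n-i}\#\{R\in\cA:R\subset Q\}$. Suppose that $m(Q)\le\alpha_i$ for all $Q\in\cN_i$ and that $0\le4\lambda\sum_{i=1}^n\alpha_i\le1$. Define
\[
w(Q)=\log\EE\bigl[\exp(\lambda\#\{R\in\cA\cap\cE_n:R\subset Q\})\bigm|Q\in\cE_i\bigr].
\]
We claim that $w(Q)\le\lambda m(Q)\exp(2\lambda\sum_{l=i+1}^n\alpha_l)$. This is clear for $i=n$. If it holds for the children $Q'$ of $Q$, then $w(Q')\le2\lambda\alpha_{i+1}$, and
\[
w(Q)=\sum_{Q'}\log\bigl(1+p(e^{w(Q')}-1)\bigr)\le\sum_{Q'}p\,w(Q')\,e^{2\lambda\alpha_{i+1}} .
\]
Since $\sum_{Q'}p\,m(Q')=m(Q)$, the claim follows. For $Q=K$ it gives
\[
\EE\exp\bigl(\lambda\#(\cA\cap\cE_n)\bigr)\le\exp(2\lambda p^n\#\cA).
\]
To get \eqref{e:W}, take $\cA=\cN_n$ and $\alpha_i=M^{(n-i)s}$, replace $\lambda$ by $\lambda M^{-ns}$, and use Fatou's lemma for $W$. To get \eqref{e:Z}, take $\cA=\cN_n(\pi,y)$ and $\alpha_i=C\rho^{n-i}$, as \eqref{e:count} allows.
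\end{proof}

\begin{corollary}\label{c:slice}
Almost surely, for all large $n$, all $\pi$ and all $y$,
\[
\#\{R\in\cE_n:\ \pi R\cap B(y,3dM^{-n})\neq\emptyset\}\le Cn\xi_n .
\]
\end{corollary}

\begin{proof}
Only $y$ in a fixed bounded set matter. Choose $M^{-n}$-dense sets of projections $\pi'$ and of points $y'$, with at most $M^{Cn}$ pairs in total. The left side is at most $Z_n(\pi',y')$ for a pair near $(\pi,y)$. By \eqref{e:Z}, $\PP(Z_n(\pi',y')>tn\xi_n)\le Ce^{-ctn}$. Take $t$ large and apply the Borel--Cantelli lemma.
\end{proof}

In the plane, for $s<1$, this is the slice estimate of \cite{RS14}. For $s=1$ it gives $O(n^2)$, to be compared with the bound $O(n^3)$ in \cite{SS25}.

\begin{lemma}\label{l:surv}
For all $n\ge1$, $\pi$ and $y$ we have $\PP(Z_n(\pi,y)>0)\le C/n$.
\end{lemma}

\begin{proof}
We use a theorem of Lyons \cite{Lyo}. For percolation with parameter $p$ on a finite rooted tree, the root is connected to level $n$ with probability at most $2/\mathcal R$. Here $\mathcal R$ is the effective resistance from the root to level $n$, when each edge between levels $i-1$ and $i$ has resistance $(1-p)p^{-i}$.

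Take the tree of the cubes of $\cN_n(\pi,y)$ and their ancestors. Its level $i$ is contained in $\cN_i(\pi,y)$, so it has at most $CM^{i(d-k)}$ vertices. Shorting each level gives $\mathcal R\ge c\sum_{i=1}^n\rho^{-i}\ge cn$.
\end{proof}

\subsection{The density seen from a typical cube}

A \emph{block} is an interval $I=(b,b']$ with integer endpoints $0\le b<b'$. Its length is $|I|=b'-b$.

\begin{definition}
For $R\in\cE_n$ and a block $I=(b,b']\subset(0,n]$ let
\[
T_I^\pi(R)=\sup\left\{\frac{\mu\bigl(\pi^{-1}U\cap(R_b\setminus R_{b'})\bigr)}{|U|^s}:\ U\text{ compact},\ \pi R_{b'}\subset U\subset\pi R_b\right\}.
\]
We abbreviate $T^\pi_n=T^\pi_{(0,n]}$.
\end{definition}

The sets $U$ in this definition satisfy
\begin{equation}\label{e:diam}
M^{-b'}\le|U|\le\sqrt d\,M^{-b}.
\end{equation}
Dropping the condition $U\subset\pi R_b$ does not change the supremum, since we may intersect $U$ with $\pi R_b$. It follows that $T_I^\pi(R)\le T_n^\pi(R)$. It also follows that the supremum may be taken over finite unions of rational balls, so it is measurable. Note that $T_I^\pi(R)$ does not depend on $\omega_R$.

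Define a probability $\PP^*_n$ as follows: choose $R\in\cN_n$ uniformly, make the coins of $R_1,\dots,R_n$ succeed, and toss all other coins as usual. For $F\ge0$,
\begin{equation}\label{e:spine}
\EE^*_nF(R,\omega)=M^{-ns}\,\EE\sum_{R\in\cE_n}F(R,\omega).
\end{equation}
The basic quantity of the proof is
\[
\tau^\pi_\ell(t)=\PP^*_\ell\bigl(T^\pi_\ell(R)>t\bigr).
\]

\begin{fact}\label{f:T}
\begin{enumerate}
\item[(i)] Under $\PP_n^*$ the variables $T_I^\pi(R)$ belonging to disjoint blocks are independent, and $\PP^*_n(T^\pi_I(R)>t)=\tau^\pi_{|I|}(t)$.
\item[(ii)] If $\|\pi-\pi'\|\le M^{-2n}$ and $I\subset(0,n]$, then $T_I^\pi(R)\le(1+CM^{-n})\,T_I^{\pi'}(R)$.
\end{enumerate}
\end{fact}

\begin{proof}
For $1\le l\le n$ consider the position of $R_l$ in $R_{l-1}$, together with the coins and the configurations $\omega_Q$ of the siblings $Q$ of $R_l$. Under $\PP^*_n$ these data are independent and identically distributed in $l$. By scaling, $T_I^\pi(R)$ is a function of the data with $l\in I$, and this function depends only on $\pi$ and $|I|$. This gives (i).

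For (ii), let $U$ be admissible for $\pi$ and let $U'$ be its closed $\sqrt dM^{-2n}$-neighbourhood. Then $U'\supset\pi'R_{b'}$ and $K\cap\pi^{-1}U\subset(\pi')^{-1}U'$. Moreover $|U'|\le(1+2\sqrt dM^{-n})|U|$ by \eqref{e:diam}.
\end{proof}

It is convenient to measure scales in levels. For large $t$ and small $r$ put
\[
\psi(t)=\begin{cases}\log t,&\text{if }s<k,\\ t\log\log t,&\text{if }s=k,\end{cases}
\qquad\qquad
\varphi_0(r)=r^s\,\psi\bigl(\log_M\tfrac1r\bigr).
\]
As $r\to0$, the ratio $\varphi(r)/\varphi_0(r)$ tends to $1$ if $s<k$ and to $\log M$ if $s=k$.

\section{One projection. The case of small $E$}\label{s:sub}

In this section $s<k$, so $\rho<1$. Define
\begin{equation}\label{e:kappasub}
\kappa(\pi)=\inf\bigl\{a>0:\ \text{for some }\eta>0,\ \ \tau^\pi_\ell(a\log\ell)\le\ell^{-\eta}\text{ for all large }\ell\bigr\}.
\end{equation}

\begin{proposition}\label{p:sub}
For every $\pi$ we have $\tau^\pi_\ell(c\log\ell)\to1$ as $\ell\to\infty$, and $c\le\kappa(\pi)\le C$.
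\end{proposition}

\begin{proof}
\emph{The upper bound.} We work under $\PP^*_\ell$, given $R$, and fix $y\in\pi R$. For a set $U$ in the definition of $T_\ell(R)$, let $i\in\{0,\dots,\ell\}$ be maximal with $|U|\le\sqrt dM^{-i}$. Then
\begin{equation}\label{e:scale}
M^{-i-1}\le|U|\le\sqrt d\,M^{-i}.
\end{equation}
Hence $T_\ell(R)\le M^s\max_{0\le i\le\ell}Y_i$, where
\[
Y_i=M^{is}\mu\bigl(\pi^{-1}B(y,\sqrt dM^{-i})\setminus R\bigr).
\]
Up to faces, $K\setminus R$ is the union of the $M^d-1$ siblings of each of $R_1,\dots,R_\ell$. Their contributions to $Y_i$ are independent. Let $Q$ be a sibling of $R_l$; for an upper bound we may assume that it is retained. Let $\lambda>0$ be a small constant.

If $l>i$, then $Q$ contributes at most $M^{(i-l)s}W_Q$. By \eqref{e:W}, the exponential moment of this at $\lambda$ is at most $\exp(2\lambda M^{(i-l)s})$. If $l\le i$, then $Q$ contributes at most $\sum W_{R'}$, the sum being over the retained $R'\in\cN_i(\pi,y)$ inside $Q$. The number of terms is distributed as $Z_{i-l}(\pi,y')$ for some $y'$. By \eqref{e:W} and \eqref{e:Z}, the exponential moment is at most $\exp(C\lambda\rho^{i-l})$.

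Multiplying over all siblings we get $\EE^*_\ell e^{\lambda Y_i}\le C$. So $\tau_\ell(t)\le C\ell e^{-ct}$, and $\kappa\le C$.

\emph{The lower bound.} Let $m$ be large and $H=M^{m(d-k)}$. With $\PP^*_m$-probability at least $c$, the centre $x$ of $R$ lies in $[\frac14,\frac34]^d$. Fix such an $R$, and let $\cA$ be the family of level-$m$ cubes meeting the plane $\pi^{-1}(\pi x)$. The plane meets $K$ in a set of $(d-k)$-dimensional measure at least $c$, so $\#\cA\ge cH$. By \eqref{e:count}, the cubes of $\cA$ and their ancestors number at most $CH$.

Since $\EE W=1$, we have $\PP(W\ge1)>0$. So with probability at least $e^{-CH}$ every $R'\in\cA$ is retained and has $W_{R'}\ge1$. On this event the ball $U=B(\pi x,\sqrt dM^{-m})$ shows that $T_m(R)\ge(\#\cA-1)/(2\sqrt d)^s$. Thus there are constants $c_1,C_1>0$ with
\[
\tau_m(c_1H)\ge e^{-C_1H}\qquad\text{for all large }m .
\]
Given a large $\ell$, take the largest $m$ with $C_1H\le\frac12\log\ell$. Then $c_1H\ge c\log\ell$ and $m=O(\log\log\ell)$. The interval $(0,\ell]$ contains $\lfloor\ell/m\rfloor$ disjoint blocks of length $m$, so Fact \ref{f:T}(i) yields
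\[
1-\tau_\ell(c\log\ell)\le(1-\ell^{-1/2})^{\lfloor\ell/m\rfloor}\to0 .
\]
In particular $\kappa\ge c$.
\end{proof}

\section{One projection. The critical case}\label{s:crit}

In this section $s=k$, so $pM^{d-k}=1$. Define
\begin{equation}\label{e:kappacrit}
\gamma=\gamma(\pi)=\frac{1-p}{2}\int h_\pi^2,\qquad\kappa(\pi)=v_k\,\gamma(\pi).
\end{equation}
The function $h_\pi$ is a probability density, it is bounded by $C$, and it is supported in a fixed ball. Hence $c\le\kappa(\pi)\le C$. The aim of the section is to prove:

\begin{proposition}\label{p:crit}
For every $\pi$ and every $a>0$,
\[
\tau^\pi_\ell\bigl(a\psi(\ell)\bigr)=(\log\ell)^{-a/\kappa(\pi)+o(1)}\qquad\text{as }\ell\to\infty .
\]
\end{proposition}

\subsection{The size of the slices}

Fix $\pi$. For $Q=x_Q+M^{-i}K\in\cN_i$ put $h_Q(y)=h(M^i(y-\pi x_Q))$. The measure $\pi_*(\Leb|_Q)$ has density $p^ih_Q$. Therefore $\int h_Q=M^{-ik}$, and $h_Q=p\sum_{Q'}h_{Q'}$ almost everywhere, where $Q'$ runs over the children of $Q$. The function
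\[
X_i(y)=\sum_{Q\in\cE_i}h_Q(y)
\]
is the density of $\pi_*(p^{-i}\Leb|_{E_i})$. For almost every $y$ it is a martingale in $i$.

For a random function $F$ on $\R^k$ we write $\|F\|_q=(\EE\int|F(y)|^q\,dy)^{1/q}$. In this section $n$ is large and
\[
L=\log n,\qquad q_n=(\log\log n)^2 .
\]
Note that $L^{Cq_n}=n^{o(1)}$. We will use the following standard consequence of symmetrization and Khintchine's inequality. For independent centred random variables $\zeta_j$ and $q\ge2$,
\begin{equation}\label{e:MZ}
\Bigl(\EE\Bigl|\sum_j\zeta_j\Bigr|^q\Bigr)^{1/q}\le2\sqrt q\,\Bigl(\sum_j(\EE|\zeta_j|^q)^{2/q}\Bigr)^{1/2}.
\end{equation}

\begin{lemma}\label{l:norms}
Let $n$ be large, $0\le i\le n$ and $2\le q\le q_n$. Then
\begin{enumerate}
\item[(a)] $\|X_i\|_q\le Ln^{1-1/q}$;
\item[(b)] $\|X_{i+1}-X_i\|_q\le Ln^{1/2-1/q}$;
\item[(c)] $\|X_i(\cdot+z)-X_i\|_q\le L^4n^{1/2-1/q}$ whenever $|z|\le\sqrt dM^{-i}$;
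\item[(d)] $\|F-X_n\|_q\le L^5n^{1/2-1/q}$, where $F(y)=\nu(D(y))/\Leb D(y)$, and $D(y)$ is either the ball $B(y,\sqrt dM^{-n})$ or the half-open $M$-adic cube of $\R^k$ of side $M^{-n}$ containing $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $Z_i(y)=Z_i(\pi,y)$. This vanishes outside a fixed ball. With $\lambda=c/(i+1)$, \eqref{e:Z} gives $\EE(e^{\lambda Z_i(y)}-1)\le C\lambda$. Since $t^r\le(Cr)^r(e^t-1)$ for $t\ge0$ and $r\ge1$, and since $X_i\le CZ_i$, we get
\begin{equation}\label{e:Zq}
\|X_i\|_r+\|Z_i\|_r\le Cr\,(i+1)^{1-1/r}\qquad\text{for all }r\ge1 .
\end{equation}

(b) Given $\cF_i$, the increment
\begin{equation}\label{e:incr}
X_{i+1}(y)-X_i(y)=\sum_{Q\in\cE_i}\sum_{Q'}\bigl(\mathbf 1_{\{Q'\in\cE_{i+1}\}}-p\bigr)h_{Q'}(y)
\end{equation}
is a sum of at most $CZ_i(y)$ nonzero independent centred terms, each bounded by $C$. By \eqref{e:MZ} and \eqref{e:Zq}, its norm is at most $C\sqrt q\,\|Z_i\|_{q/2}^{1/2}\le Cq\,n^{1/2-1/q}$.

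(c) Let $u=\lceil L^2\rceil$. If $i\le u$, the claim follows from \eqref{e:Zq}. Otherwise put $l=i-u$ and $G=X_l(\cdot+z)-X_l$. By (b), $\|X_i-X_l\|_q\le uLn^{1/2-1/q}$. So it is enough to show that $\|G\|_q\le1$.

For every $w\in\R^k$ we have
\[
\int|h(y+w)-h(y)|\,dy\le\Leb\bigl((K-\pi^Tw)\,\triangle\, K\bigr)\le C|w| .
\]
As $\EE\#\cE_l=M^{lk}$, it follows that $\|G\|_1\le CM^l|z|\le CM^{-u}$. Also $\|G\|_{2q}\le Ln$ by \eqref{e:Zq}. By H\"older's inequality $\|G\|_q\le(CM^{-u})^{1/(2q-1)}Ln$. This is less than $1$ because $u/(q_nL)\to\infty$.

(d) The conditional expectation $\bar F(y)=\EE[F(y)\mid\cF_n]$ is the average of $X_n$ over $D(y)$. So $|\bar F(y)-X_n(y)|$ is at most $C$ times the average of $|X_n(y+z)-X_n(y)|$ over $|z|\le\sqrt dM^{-n}$. By (c) and Minkowski's inequality, $\|\bar F-X_n\|_q\le CL^4n^{1/2-1/q}$.

Given $\cF_n$, the variable $F(y)$ is a sum of at most $Z_n(y)$ independent terms, one for each cube $R$, and the term of $R$ lies in $[0,CW_R]$. By \eqref{e:W} each term has $L^q$ norm at most $Cq$. So \eqref{e:MZ} and \eqref{e:Zq} give $\|F-\bar F\|_q\le Cq^2n^{1/2-1/q}$.
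\end{proof}

\subsection{The moments}

The slices are not Galton--Watson processes, because the offspring of a cube depends on its position relative to the plane. The next lemma shows that after integration in $y$ they nevertheless have the moments of a critical Galton--Watson process with variance $2\gamma$.

\begin{lemma}\label{l:mom}
Uniformly over the integers $1\le q\le q_n$,
\[
\|X_n\|_q^q=q!\,(\gamma n)^{q-1}\bigl(1+O(n^{-1/3})\bigr).
\]
\end{lemma}

\begin{proof}
Put $m_q(i)=\|X_i\|_q^q$. Then $m_1(i)=1$. We first show that for $2\le q\le q_n$ and $0\le i<n$,
\begin{equation}\label{e:rec}
m_q(i+1)-m_q(i)=q(q-1)\gamma\,m_{q-1}(i)+O\bigl(L^{Cq}n^{q-5/2}\bigr).
\end{equation}
By \eqref{e:incr}, the conditional variance of $X_{i+1}(y)$ given $\cF_i$ is
\[
V_i(y)=\sum_{Q\in\cE_i}g_Q(y),\qquad g_Q=p(1-p)\sum_{Q'}h_{Q'}^2 .
\]
We have $0\le g_Q\le Ch_Q$ almost everywhere, and
\begin{equation}\label{e:mean}
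\int g_Q=p(1-p)M^dM^{-(i+1)k}\int h^2=2\gamma\int h_Q .
\end{equation}
This gives \eqref{e:rec} for $q=2$, with no error term.

Let $q\ge3$, and expand $X_{i+1}^q$ around $X_i$ to the second order. The linear term has mean zero. By H\"older's inequality and Lemma \ref{l:norms}(a),(b), the remainder contributes at most
\[
q^3\,\|X_{i+1}-X_i\|_q^3\,\bigl(\|X_i\|_q+\|X_{i+1}\|_q\bigr)^{q-3}\le L^{Cq}n^{q-5/2}.
\]
The quadratic term contributes $\binom q2\EE\int\Phi V_i$, where $\Phi=X_i^{q-2}$. It remains to replace $V_i$ by $2\gamma X_i$ here.

Put $f_Q=g_Q-2\gamma h_Q$. Then $|f_Q|\le Ch_Q$, and $\int f_Q=0$ by \eqref{e:mean}. Since $M^{ik}h_Q$ is a probability density,
\[
\int\Phi f_Q=\iint\bigl(\Phi(y)-\Phi(y+z)\bigr)f_Q(y)\,M^{ik}h_Q(y+z)\,dy\,dz .
\]
The integrand vanishes unless $|z|\le\sqrt dM^{-i}$. Summing over $Q\in\cE_i$ we obtain
\[
\Bigl|\EE\int\Phi\,(V_i-2\gamma X_i)\Bigr|\le C\sup_{|z|\le\sqrt dM^{-i}}\EE\int|\Phi(y+z)-\Phi(y)|\,X_i(y)\,dy .
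\]
By the mean value theorem, H\"older's inequality and Lemma \ref{l:norms}(a),(c), the last expectation is at most
\[
q\,\|X_i(\cdot+z)-X_i\|_{q-1}\bigl(2\|X_i\|_{q-1}\bigr)^{q-2}\le L^{Cq}n^{q-5/2}.
\]
This proves \eqref{e:rec}.

Now let $e_q=n^{1-q}\max_{0\le i\le n}|m_q(i)-q!(\gamma i)^{q-1}|$, so that $e_1=0$. For $q\geq2$ we sum \eqref{e:rec} over the levels, using $m_q(0)\le C^q$ and
\[
0\le i^{q-1}-(q-1)\sum_{l<i}l^{q-2}\le qn^{q-2}\qquad(0\le i\le n).
\]
The result is $e_q\le q^2\gamma\,e_{q-1}+L^{Cq}n^{-1/2}$. As $q^2\gamma\le L$, iteration gives $e_q\le L^{Cq}n^{-1/2}$ with a larger $C$. Finally, $q!\gamma^{q-1}\ge L^{-q}$ and $L^{Cq}=n^{o(1)}$, which finishes the proof.
\end{proof}

\subsection{The proof of Proposition \ref{p:crit}}

Under $\PP^*_\ell$ choose in addition a uniform point $x\in R$, and let $y=\pi x$. By \eqref{e:spine}, for every random function $G\ge0$,
\begin{equation}\label{e:bias}
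\EE^*_\ell\, G(y)=\EE\int G\,X_\ell .
\end{equation}
Fix $a>0$ and $0<\eps<\frac12$. Put $t=(a/\kappa)\log\log\ell$, so that $a\psi(\ell)=v_k\gamma\ell t$. We have to show that $\tau_\ell(a\psi(\ell))=e^{-(1+o(1))t}$.

\emph{The lower bound.} Take $n=\ell$ and let $Y=X_\ell(y)/(\gamma\ell)$. By \eqref{e:bias} and Lemma \ref{l:mom},
\[
\EE^*_\ell Y^r=(r+1)!\,\bigl(1+O(\ell^{-1/3})\bigr)\qquad\text{for integers }0\le r\le q_\ell-1 .
\]
Let $q=\lceil(1+\eps)t/(1-\eps)\rceil$. Under the probability $Y^q\,d\PP^*_\ell/\EE^*_\ell Y^q$ the variable $Y$ has mean $q+O(1)$ and variance $O(q)$. So for large $\ell$ this probability gives mass at least $\frac12$ to the event $|Y-q|\le\eps q$. Hence
\[
\PP^*_\ell\bigl(Y\ge(1+\eps)t\bigr)\ge\frac{\EE^*_\ell Y^q}{2\,((1+\eps)q)^q}\ge\frac{q!}{((1+\eps)q)^q}\ge e^{-(1+\eps)q}.
\]
Let $F$ be the function of Lemma \ref{l:norms}(d) defined by balls. The choice $U=B(y,\sqrt dM^{-\ell})$ shows that $T_\ell(R)\ge v_kF(y)-W_R$. We have $\EE^*_\ell W_R=1$, and by \eqref{e:bias}
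\[
\EE^*_\ell|F(y)-X_\ell(y)|\le\|X_\ell\|_2\,\|F-X_\ell\|_2\le L^6\ell^{1/2}.
\]
By Markov's inequality, $T_\ell(R)\ge v_k\gamma\ell Y-C\ell^{3/4}$ outside an event of probability at most $\ell^{-1/5}$. Therefore, for large $\ell$,
\[
\tau_\ell(a\psi(\ell))\ge e^{-(1+\eps)q}-\ell^{-1/5}.
\]
Since $\eps$ is arbitrary, the lower bound follows.

\emph{The upper bound.} By the isodiametric inequality there is a positive integer $u=u(\eps,k,M)$ with the following property. If $U\subset\R^k$ and $|U|\ge M^{-i-1}$, then the half-open $M$-adic cubes of $\R^k$ of level $i+u$ that meet $U$ have total volume at most $(1+\eps)v_k|U|^k$.

Put $n=\ell+u$ and $\sigma=\gamma\ell t/(1+\eps)$. Call an $M$-adic cube $D\subset\R^k$ \emph{heavy} if its level is between $0$ and $n$ and $\nu(D)>\sigma\Leb D$. Let $D^*$ be the closed concentric cube that is $A=1+2\sqrt dM^u$ times larger. Let $\Omega$ be the union of the $D^*$ over all heavy $D$. As $D\subset D'$ implies $D^*\subset(D')^*$, it suffices to take the maximal heavy cubes, which are disjoint. If $F$ is the function of Lemma \ref{l:norms}(d) defined by cubes, then Jensen's inequality on each of them gives
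\[
\EE\Leb\Omega\le A^k\sigma^{-q}\|F\|_q^q\qquad(q\ge1).
\]
Suppose that $T_\ell(R)>a\psi(\ell)$. Then there is a set $U\supset\pi R$ with $\nu(U)>(1+\eps)v_k\sigma|U|^k$, which satisfies \eqref{e:scale} for some $0\le i\le\ell$. By the choice of $u$, the set $U$ meets a heavy cube $D$ of level $i+u$. So $\pi R\subset U\subset D^*\subset\Omega$. By \eqref{e:bias} and H\"older's inequality,
\[
\tau_\ell(a\psi(\ell))\le\EE\int_\Omega X_\ell\le A^k\,\|X_\ell\|_q\,\|F\|_q^{q-1}\,\sigma^{1-q}.
\]
Choose $q=\lfloor\sigma/(\gamma n)\rfloor$, so $q=(1+o(1))t/(1+\eps)$. The martingale property gives $\|X_\ell\|_q\le\|X_n\|_q$. Lemma \ref{l:mom} gives $\|X_n\|_q\ge cn^{1-1/q}$, so $\|F\|_q\le(1+n^{-1/3})\|X_n\|_q$ by Lemma \ref{l:norms}(d). Using Lemma \ref{l:mom} once more,
\[
\tau_\ell(a\psi(\ell))\le CA^kq!\Bigl(\frac{\gamma n}{\sigma}\Bigr)^{q-1}\le CA^k\,q!\,q^{1-q}\le CA^kq^{3/2}e^{-q}.
\]
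Since $\eps$ is arbitrary, the proof is complete.\qed

\section{All projections at once}\label{s:all}

We return to the general case $s\le k$. Throughout the rest of the paper,
\[
j=j(n)=\lceil(\log n)^2\rceil .
\]
The reason for this choice is that $M^{js}$, the expected number of independent pieces of level $j$, grows faster than any power of $n$, while $j$ itself grows slower than any power of $n$. By \eqref{e:W} and the Borel--Cantelli lemma, almost surely for all large $n$,
\begin{equation}\label{e:trunc}
W_j\le n,\qquad\max_{Q\in\cN_j}\bigl(W_{n-j}(\omega_Q)+W_Q\bigr)\le n,\qquad\max_{R\in\cN_n}W_R\le n^2 .
\end{equation}
We fix an $M^{-2n}$-dense set $\Pi_n\subset\Pi$ with $\#\Pi_n\le M^{Cn}$. We will use the following extension of Hoeffding's inequality.

\begin{theorem}[McDiarmid \cite{McD}]\label{t:McD}
Let $f$ be a function of $N$ independent random elements, and assume that altering any one of them changes $f$ by at most $b$. Then $\PP(f\ge\EE f+t)\le\exp\bigl(-2t^2/(Nb^2)\bigr)$ for all $t>0$.
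\end{theorem}

\subsection{Large deviation estimate for the densities}

\begin{definition}
A \emph{test of level $n$} is a finite family $\cT$ of pairs $(I,t)$, where the $I$ are disjoint blocks in $(j,n]$ and $0\le t\le n^2$. Given $\pi$, a cube $R\in\cE_n$ is \emph{$\cT$-thin} if $T^\pi_I(R)\le t$ for all $(I,t)\in\cT$. We put
\[
P^\pi(\cT)=\prod_{(I,t)\in\cT}\bigl(1-\tau^\pi_{|I|}(t+3)\bigr).
\]
\end{definition}

\begin{proposition}\label{p:transfer}
Almost surely there is an $N$ such that for all $n\ge N$ and \textbf{all} $\pi\in\Pi$:
\begin{enumerate}
\item[(a)] for all $3\le t\le n^2$,
\[
\sum_{R\in\cE_n:\ T^\pi_{(j,n]}(R)>t}\mu(R)\le W_j\,\tau^\pi_{n-j}(t-3)+n^{-5};
\]
\item[(b)] for all tests $\cT$ of level $n$,
\[
\sum_{R\in\cE_n:\ R\text{ is }\cT\text{-thin}}\bigl(M^{-ns}+\mu(R)\bigr)\le2W_j\,P^\pi(\cT)+n^{-5}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
First consider only $\pi\in\Pi_n$ and integer thresholds $0\le t\le n^2+1$. For these we prove (a) and (b) with $t$ in place of $t\pm3$. For large $n$ there are at most $e^{n^2}$ such inequalities.

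In each of them the left side has the form $M^{-js}\sum_{Q\in\cE_j}f(\omega_Q)$ with $0\le f\le W_{n-j}+W$. Since $W_R$ has mean one and is independent of the $T_I(R)$, formula \eqref{e:spine} and Fact \ref{f:T}(i) show that $\EE f=\tau^\pi_{n-j}(t)$ in case (a), and $\EE f=2\prod(1-\tau^\pi_{|I|}(t))$ in case (b). Condition on $\cF_j$ and suppose that $W_j\le n$, so that there are at most $nM^{js}$ summands. By Theorem \ref{t:McD}, the conditional probability that
\[
M^{-js}\sum_{Q\in\cE_j}\min\{f(\omega_Q),n\}>W_j\,\EE f+n^{-5}
\]
is at most $\exp(-2n^{-13}M^{js})$. This is summable even after multiplication by $e^{n^2}$. By \eqref{e:trunc} the truncation at $n$ has no effect for large $n$, so the Borel--Cantelli lemma proves the claim.

For a general $\pi$ choose $\pi'\in\Pi_n$ with $\|\pi-\pi'\|\le M^{-2n}$. By Fact \ref{f:T}(ii), for large $n$ the numbers $T_I^\pi(R)$ and $T_I^{\pi'}(R)$ differ by at most $1$ as soon as one of them is at most $n^2+3$. Hence
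\begin{align*}
T_I^\pi>t&\ \Longrightarrow\ T_I^{\pi'}>\lfloor t\rfloor-1\ \Longrightarrow\ T_I^\pi>t-3,\\
T_I^\pi\le t&\ \Longrightarrow\ T_I^{\pi'}\le\lceil t\rceil+1\ \Longrightarrow\ T_I^\pi\le t+3 .
\end{align*}
Apply the claim to $\pi'$ with the thresholds in the middle. The first implication in each line compares the left sides of the inequalities, and the second compares the right sides.
\end{proof}

\subsection{Distant pieces rarely overlap}

Let $m=\lfloor n/2\rfloor$ and
\[
S_n^\pi=\bigl\{x\in E:\ |\pi x-\pi x'|\le M^{-m}\text{ for some }x'\in E\setminus K_j(x)\bigr\}.
\]
Here we ignore the $\mu$-null set on which $K_j(x)$ is not unique.

\begin{proposition}\label{p:sep}
Almost surely there is an $N$ such that $\mu(S_n^\pi)\le n^{-1/2}$ for all $n\ge N$ and \textbf{all} $\pi\in\Pi$.
\end{proposition}

\begin{proof}
For $\pi'\in\Pi_n$ and $Q\in\cE_j$ put
\[
Y_Q=M^{js}\mu\bigl\{x\in Q:\ \text{some }R\in\cE_m\cap\cN_m(\pi',\pi'x)\text{ is not contained in }Q\bigr\}.
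\]
If $\|\pi-\pi'\|\le M^{-2n}$, then $\mu(S_n^\pi)\le M^{-js}\sum_{Q\in\cE_j}Y_Q$.

Fix $\pi'$, and call $Q,Q'\in\cE_j$ \emph{neighbours} if $\dist(\pi'Q,\pi'Q')\le M^{-j}$. In particular each cube is its own neighbour. For large $n$, a cube $R$ as in the definition of $Y_Q$ lies in a neighbour of $Q$. So, given $\cF_j$, the variable $Y_Q$ depends only on the $\omega_{Q'}$ of the neighbours $Q'$ of $Q$.

Condition on $\cF_j$, and suppose that $W_j\le n$ and that every cube has at most $j^3$ neighbours. Given also $\omega_Q$ and $x\in Q$, a neighbour $Q'\neq Q$ contains a cube of $\cE_m\cap\cN_m(\pi',\pi'x)$ with probability at most $C/(m-j)$, by Lemma \ref{l:surv}. Hence $\EE[Y_Q\mid\cF_j]\le Cj^3/n$.

The sum $\sum_Q\min\{Y_Q,n\}$ is a function of at most $nM^{js}$ independent configurations, and altering one of them changes it by at most $j^3n$. By Theorem \ref{t:McD},
\[
M^{-js}\sum_{Q\in\cE_j}\min\{Y_Q,n\}\le CW_j\frac{j^3}{n}+\frac1n
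\]
except with conditional probability at most $\exp(-2n^{-5}j^{-6}M^{js})$. This is summable after multiplication by $\#\Pi_n$.

By Corollary \ref{c:slice} and \eqref{e:trunc}, almost surely for all large $n$ and all $\pi'\in\Pi_n$ our two suppositions hold and $Y_Q\le W_Q\le n$. As the sequence $W_j$ is almost surely bounded, the Borel--Cantelli lemma finishes the proof.
\end{proof}

\section{The proof of Theorem \ref{t:main}}

Fix a realization for which $W_n\to W<\infty$ and for which \eqref{e:trunc} and Propositions \ref{p:transfer} and \ref{p:sep} hold. Then fix an \textbf{arbitrary} $\pi\in\Pi$. No further realizations will be discarded, and from now on constants may depend on the realization, on $\pi$ and on the auxiliary parameters. Let $\kappa=\kappa(\pi)$ be given by \eqref{e:kappasub} or \eqref{e:kappacrit}. The upper density of $\nu$ is the Borel function
\[
\Theta(y)=\lim_{\delta\to0}\sup\Bigl\{\frac{\nu(U)}{\varphi_0(|U|)}:\ U\text{ compact},\ y\in U,\ 0<|U|<\delta\Bigr\}.
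\]
Near zero the gauge $\varphi_0$ is continuous and increasing, and $\varphi_0(2r)\le C\varphi_0(r)$. So the classical density theorem \cite[2.10.17--2.10.18]{Fed} applies:

\begin{lemma}[Density theorem]\label{l:dens}
Let $B\subset\R^k$ be a Borel set and $0<a<\infty$. If $\Theta\le a$ on $B$, then $\nu(B)\le a\cH^{\varphi_0}(B)$. If $\Theta\ge a$ on $B$, then $\nu(B)\ge a\cH^{\varphi_0}(B)$.
\end{lemma}

\subsection{The upper bound for the density}

\begin{lemma}\label{l:up}
We have $\Theta(y)\le\kappa$ for $\nu$-almost every $y$.
\end{lemma}

\begin{proof}
Fix $a>\kappa$ and $0<\eps<\frac14$. By \eqref{e:kappasub} or by Proposition \ref{p:crit}, there is an $\eta>0$ with $\tau_\ell(a\psi(\ell))\le(\log\ell)^{-1-\eta}$ for all large $\ell$. Let $n_i=\lfloor(1+\eps)^i\rfloor$. For $n=n_i$ and $t=a\psi(n)+3$, the bounds in Proposition \ref{p:transfer}(a) and Proposition \ref{p:sep} are summable in $i$. Thus for $\mu$-almost every $x$ and all large $i$, writing $n=n_i$ and $R=K_n(x)$, we have
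\[
x\notin S_n^\pi\qquad\text{and}\qquad T_{(j,n]}(R)\le a\psi(n)+3 .
\]
Let $U\ni\pi x$ be compact with $M^{-n_{i-1}}<|U|\le M^{-n_{i-2}}$. Since $n_{i-2}\ge n/2$ and $x\notin S^\pi_n$, we have $E\cap\pi^{-1}U\subset R_j$. The diameter of $U\cup\pi R$ is at most $|U|+\sqrt dM^{-n}=(1+o(1))|U|$ as $i\to\infty$. By \eqref{e:trunc}, $\mu(R)\le n^2M^{-ns}=o(|U|^s)$. Consequently
\[
\nu(U)\le T_{(j,n]}(R)\,|U\cup\pi R|^s+\mu(R)\le(a+o(1))\,\psi(n_i)\,|U|^s .
\]
On the other hand $\varphi_0(|U|)\ge\psi(n_{i-2})|U|^s$. Hence $\Theta(\pi x)\le(1+\eps)^2a$. Now let $a\downarrow\kappa$ and $\eps\downarrow0$ along sequences.
\end{proof}

\subsection{The points of low density}

We must show that the points where $\Theta<\kappa$ are negligible for $\cH^{\varphi_0}$, and not only for $\nu$. One test is not enough for this when $s=k$. The proportion of cubes in which we fail to see the full density is too large for us to cover them one by one. We therefore use a second test, with a lower threshold, for which almost no cube is thin. As before, $L=\log n$.

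\begin{lemma}\label{l:tests}
Let $0<a<\kappa$. For infinitely many $n$ there are tests $\cT_1,\cT_2$ of level $n$ such that:
\begin{enumerate}
\item[(i)] the blocks $(b,b']$ of $\cT_1$ lie in $(\sqrt n,n/4]$ and have thresholds $a\psi(b')$, and $P^\pi(\cT_1)\le L^{-10}$;
\item[(ii)] the blocks of $\cT_2$ lie in $(n/2,n]$ and have thresholds $\psi(n)L^{-5}$, and $P^\pi(\cT_2)\le n^{-5}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The test $\cT_2$ exists for every large $n$. Indeed, by Propositions \ref{p:sub} and \ref{p:crit} there is a $c>0$ with $\tau_\ell(c\psi(\ell))\ge1/\log\ell$ for all large $\ell$. Put $\ell=\lfloor nL^{-4}\rfloor$ and take at least $L^4/3$ disjoint blocks of length $\ell$ in $(n/2,n]$. As $\psi(n)L^{-5}+3\le c\psi(\ell)$, we get $P^\pi(\cT_2)\le\exp(-L^3/3)\le n^{-5}$.

To construct $\cT_1$, fix $a<a'<\kappa$. Suppose first that $s<k$, and choose $\eps>0$ with $(1+2\eps)a<a'$. By \eqref{e:kappasub} there are infinitely many $\ell$ with $\tau_\ell(a'\log\ell)>\ell^{-\eps}$. For a large such $\ell$ put $n=\lceil\ell^{1+2\eps}\rceil$, and take at least $\ell^{2\eps}/10$ disjoint blocks of length $\ell$ in $(n/8,n/4]$. Since $a\log n+3\le a'\log\ell$, we get $P^\pi(\cT_1)\le\exp(-\ell^\eps/10)\le L^{-10}$.

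Suppose now that $s=k$, and choose an integer $J\ge2$ with $a<(1-1/J)a'$. For any large $n$ take all blocks $(J^{i-1},J^i]$ contained in $(\sqrt n,n/4]$. There are at least $cL$ of them. The length $\ell$ of such a block satisfies $a\psi(J^i)+3\le a'\psi(\ell)$. By Proposition \ref{p:crit}, $\tau_\ell(a'\psi(\ell))\ge L^{-1+\eta}$ for some fixed $\eta>0$. Hence $P^\pi(\cT_1)\le\exp(-cL^\eta)\le L^{-10}$.
\end{proof}

\begin{lemma}\label{l:low}
The set $\{y\in\pi E:\Theta(y)<\kappa\}$ is null both for $\nu$ and for $\cH^{\varphi_0}$.
\end{lemma}

\begin{proof}
This set is a countable union of sets of the form
\[
G=\bigl\{y\in\pi E:\ \nu(U)\le a_0\varphi_0(|U|)\text{ for all compact }U\ni y\text{ with }0<|U|<\delta\bigr\},
\]
where $0<a_0<\kappa$ and $\delta>0$ is small. Fix such a set $G$ and a number $a\in(a_0,\kappa)$. Let $n$ be large and let $\cT_1,\cT_2$ be as in Lemma \ref{l:tests}. Put
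\[
G_n=\bigcup_{y\in G}B\bigl(y,2\sqrt dM^{-n/2}\bigr)^\circ ,
\]
an open neighbourhood of $G$.

We claim that every $R\in\cE_n$ with $\pi R\cap G_n\ne\emptyset$ is $\cT_1$-thin. Otherwise, by \eqref{e:diam}, there are a block $(b,b']$ of $\cT_1$ and a compact set $U\supset\pi R$ with
\[
\nu(U)>a\psi(b')|U|^s,\qquad M^{-n/4}\le M^{-b'}\le|U|\le\sqrt dM^{-\sqrt n}.
\]
Some $y\in G$ lies within distance $2\sqrt dM^{-n/2}$ of $U$. The set $U'=U\cup\{y\}$ has diameter $(1+o(1))|U|<\delta$, and $\varphi_0(|U'|)\le\psi(b')|U'|^s$. So $\nu(U')>(a-o(1))\varphi_0(|U'|)$. For large $n$ this contradicts $y\in G$, and the claim follows. By Proposition \ref{p:transfer}(b),
\begin{equation}\label{e:Gn}
\nu(G_n)\le CL^{-10}.
\end{equation}
In particular $\nu(G)=0$.

Next we cover $G$. First we use the sets $\pi R$, where $R\in\cE_n$ is $\cT_2$-thin. By Proposition \ref{p:transfer}(b) there are at most $Cn^{-5}M^{ns}$ of them, so
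\[
\sum\varphi_0(|\pi R|)\le Cn^{-5}\psi(n).
\]
A point $y\in G$ that is still uncovered lies in $\pi R$ for some $R\in\cE_n$ which is not $\cT_2$-thin. So there is a compact set $U\ni y$ whose diameter $r$ lies in $[M^{-n},\sqrt dM^{-n/2}]$ and for which $\nu(U)>L^{-5}\psi(n)r^s$. Hence
\[
B(y,r)\subset G_n\qquad\text{and}\qquad\varphi_0(r)\le L^5\,\nu(B(y,r)).
\]
By the $5r$-covering lemma we can select disjoint balls $B(y_i,r_i)$ of this kind such that the balls $B(y_i,5r_i)$ cover all the remaining points. By \eqref{e:Gn},
\[
\sum_i\varphi_0(10r_i)\le CL^5\,\nu(G_n)\le CL^{-5}.
\]
Both sums tend to zero as $n\to\infty$ along the sequence of Lemma \ref{l:tests}, and so do the diameters of the covering sets. Therefore $\cH^{\varphi_0}(G)=0$.
\end{proof}

\subsection{The end of the proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Proposition \ref{p:sep}, $\mu$-almost every $x$ lies outside $S^\pi_{2^i}$ for all large $i$. For such an $x$, any $x'\in E$ with $\pi x'=\pi x$ belongs to $K_{j(2^i)}(x)$ for all large $i$. So $x'=x$, which proves (b).

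By Lemma \ref{l:up} the set $\{\Theta>\kappa\}$ is $\nu$-null, and by Lemma \ref{l:dens} it is then $\cH^{\varphi_0}$-null as well. Together with Lemma \ref{l:low}, this shows that $\Theta=\kappa$ on $\pi E$ outside a set which is null for both measures. Now Lemma \ref{l:dens} gives
\[
\cH^{\varphi_0}(B)=\nu(B)/\kappa\qquad\text{for all Borel sets }B\subset\pi E .
\]
If $A\subset E$ is Borel, then $\pi A$ is analytic, so it lies between two Borel subsets of $\pi E$ of equal $\nu$-measure. Thus the identity holds for $B=\pi A$ too. By (b), $\nu(\pi A)=\mu(\pi^{-1}\pi A)=\mu(A)$.

Finally, $\cH^\varphi=\cH^{\varphi_0}$ if $s<k$, and $\cH^\varphi=(\log M)\,\cH^{\varphi_0}$ if $s=k$. This proves (a), with $\Lambda=1/\kappa$ in the first case and $\Lambda=(\log M)/\kappa$ in the second. The latter is \eqref{e:Lambda}. The bounds on $\Lambda$ follow from Proposition \ref{p:sub} and from the remark after \eqref{e:kappacrit}.
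\end{proof}

\end{document}
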